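# Scalar quantum fields near the boundary of asymptotically anti-de Sitter space-times with Robin boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the vacuum polarization and renormalized stress-energy tensor of a scalar field with Robin boundary conditions on static, asymptotically anti-de Sitter space-times, including black holes. The dimension $d+1\ge3$ is arbitrary, the mass parameter $\nu$ takes any value in $(0,1)$, and the Robin coefficient may vary over the boundary. We prove that both quantities tend at the boundary to their values in the Neumann vacuum of pure anti-de Sitter space-time, and we find the leading correction. It is explicit and independent of the state for $\nu\le d/4$, and depends on the state for $\nu>d/4$. An estimate which is uniform in the Robin coefficient resolves the exceptional Dirichlet limit into a universal boundary layer. On global anti-de Sitter space-time we also prove that the Robin vacuum expectation value of the square of the field is strictly monotonic in the radius, as numerical work had indicated.

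## 1. Introduction

Quantum field theory on anti-de Sitter (AdS) space-time depends on a choice of boundary conditions at infinity [1–3]. For a scalar field whose mass lies just above the Breitenlohner–Freedman bound, this choice includes a family of Robin conditions, which are dual to double-trace deformations of the boundary theory [4]. The Dirichlet and Neumann members of the family have maximally symmetric vacua, with constant expectation values [5, 6]. The other stable members have Hadamard ground states [7] with less symmetry [8].

Morley, Taylor and Winstanley [9] computed the vacuum polarization (VP) of a massless, conformally coupled field on four-dimensional global AdS. They found that, at every temperature, it tends at the boundary to the Neumann vacuum value, unless the boundary condition is exactly Dirichlet. They also observed monotonic radial profiles. Their findings suggest four questions.

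1. Does the Neumann limit hold for general mass, dimension and background, and for the renormalized stress-energy tensor (RSET) as well as the VP?
2. How quickly is the limit reached, and does the rate depend on the state?
3. How does the different Dirichlet limit emerge from the Robin family?
4. Is the radial monotonicity an exact property of the theory?

Question 1 has been studied in several special cases. The analytic argument in [9] iterates a boundary integral equation, evaluates the first iterate, and appeals to [10] for the others. The Neumann limit was later found for the RSET of the same field [11], and for the VP with general mass in three dimensions [12], by combining numerical work with analysis near the boundary. Numerical results also exist for the three-dimensional RSET with general coupling [13], and for the conformal field on four-dimensional black holes [14]. Most recently, Lowe and Yang [15] studied the thermodynamics of the model of [9] using the exact boundary resolvent, and recovered the boundary limit by the same formal iteration. We know of no remainder estimates, no treatment of general backgrounds, and no proof of monotonicity.

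Here we answer questions 1–3 for a general asymptotically AdS background, without separating variables, and question 4 on global AdS. Several of our tools come from elsewhere. The weighted energy is that of [16, 17], and is related to the extension problem of [18]. Comparison with hyperbolic space at a boundary point is the guiding idea of [19]. Our reflection argument adapts polarization [20] and the use of even and odd variables in lattice correlation inequalities [21].

Section 2 sets up the classical problem, and section 3 introduces the Green's functions. The behaviour near the boundary is derived in section 4 (Results 1 and 2), and the radial profile in section 5 (Result 3). Section 6 contains our conclusions. The AdS radius is set to one.

## 2. Classical scalar field

### 2.1 Geometry and boundary conditions

We work on the Euclidean section $(M,g)$, of dimension $d+1\ge3$. We assume that $M$ is the interior of a connected manifold with boundary, and that $z>0$ is a smooth function vanishing simply at the boundary. The metric $\bar g=z^2g$ is smooth up to the boundary, and in collar coordinates $(z,y)$ it satisfies

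$$\bar g=dz^2+h+O(z^2),\tag{2.1}$$

where $h$ is the boundary metric. The closure of $M$ is either compact, or compact modulo a group of isometries preserving $z$.

The first example is global AdS,

$$ds^2=\sec^2\rho\,\big(d\tau^2+d\rho^2+\sin^2\rho\,d\Omega_{d-1}^2\big),\qquad z=\cos\rho .\tag{2.2}$$

Here $\tau\in\mathbb R$ for the vacuum, and $\tau$ has period $\beta$ for a thermal state. Non-extremal Schwarzschild–AdS, Reissner–Nordström–AdS, topological and static BTZ black holes are also included, with $z=1/r$ near infinity. For these the Euclidean section defines the Hartle–Hawking state.

The field operator is $P=-\Box+m^2+\xi R$. We set

$$\nu^2=\frac{d^2}{4}+m^2-\xi d(d+1),\qquad \Delta=\frac d2-\nu,\tag{2.3}$$

and assume throughout that $0<\nu<1$, so that $\Delta>0$. Writing $\varphi=z^\Delta u$ and $w=z^{1-2\nu}$, we have

$$P\varphi=z^{\Delta+2}\big[-w^{-1}\bar\nabla\cdot(w\bar\nabla u)+qu\big],$$

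$$q=z^{-2}\big\{\Delta(d-\Delta)(|dz|^2_{\bar g}-1)+\xi\,[R+d(d+1)]\big\}-\Delta z^{-1}\bar\Box z .$$

By (2.1), $|dz|_{\bar g}^2=1+O(z^2)$ and $\bar\Box z=O(z)$. Since $R=z^2\bar R+2dz\,\bar\Box z-d(d+1)|dz|^2_{\bar g}$, the function $q$ is bounded.

The Robin boundary condition is

$$\lim_{z\to0}w\,\partial_zu=\lambda u,\tag{2.4}$$

where $\lambda$ is a bounded Lipschitz function on the boundary. Neumann conditions correspond to $\lambda=0$. We write $\lambda=\infty$ for Dirichlet conditions, meaning $u=0$ on the boundary. In the notation of [9], where $d=3$ and $\nu=1/2$, we have $\lambda=\cot\alpha$.

Condition (2.4) is the natural boundary condition for the energy

$$E(u,v)=\int_M w\,(\bar\nabla u\cdot\bar\nabla v+quv)\,dv_{\bar g}+\int_{\partial M}\lambda uv\,dv_h .\tag{2.5}$$

Its domain is the completion of the compactly supported functions, smooth up to the boundary, in the norm $\|u\|^2=\int w(|\bar\nabla u|^2+u^2)\,dv_{\bar g}$. Because $1/w$ is integrable in $z$, we have the trace inequality $\int_{\partial M}u^2\le C\|u\|^2$. For $\lambda=\infty$ we restrict to functions of zero trace and omit the boundary term.

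We shall need to change the defining function. If $z\to e^\omega z$ with $\partial_z\omega=O(z)$, then (2.5) is unchanged as a functional of $\varphi$, provided that $\lambda\to e^{-2\nu\omega}\lambda$. Indeed, the only new term arising on integration by parts is proportional to $w\,\partial_z\omega=O(z^{2-2\nu})$, which vanishes at the boundary.

### 2.2 Classical stability

We call $\lambda$ *stable* if $E(u,u)\ge c_0\|u\|^2$ for some $c_0>0$. Only stable boundary conditions are considered below.

On global AdS, $q=\Delta^2$, and the static field equation has the bounded positive solution $u_0={}_2F_1(\frac\Delta2,\frac\Delta2;\frac d2;\sin^2\rho)$. It satisfies (2.4) with $\lambda$ equal to

$$\lambda_{\rm crit}=-\frac{2\,\Gamma(1-\nu)\,\Gamma\big(\frac{d-\Delta}2\big)^2}{\Gamma(\nu)\,\Gamma\big(\frac\Delta2\big)^2}.\tag{2.6}$$

For constant $\lambda$, integration by parts gives

$$E(u,u)=\int_M w\,u_0^2\,|\bar\nabla(u/u_0)|^2+(\lambda-\lambda_{\rm crit})\int_{\partial M}u^2 .$$

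If $\lambda>\lambda_{\rm crit}$, this controls $\int_{\partial M}u^2$. It then controls $\int wu^2$ by the Poincaré inequality on each hemisphere of constant $\tau$, and hence $\|u\|^2$ by (2.5). Thus every $\lambda>\lambda_{\rm crit}$ is stable at every temperature. This is the known threshold [3], and it equals $-2/\pi$ for the field in [9].

## 3. Quantum states on the Euclidean section

### 3.1 Renormalized expectation values

The Green's function $G$ is the kernel of the inverse of $E$. That is, $z^\Delta u=Gf$ when $E(u,v)=\int fz^\Delta v\,dv_g$ for all $v$.

Let $H$ be the Hadamard parametrix, with a fixed renormalization length, and put $W=G-H$. Denoting coincidence limits by square brackets, we have [22]

$$\langle\hat\varphi^2\rangle=[W],\qquad \langle\hat T_{ab}\rangle=\mathcal T_{ab}(W)+\text{local curvature terms},$$

$$\mathcal T_{ab}(W)=[\nabla_a\nabla_{b'}W]+\big\{(\xi-\tfrac14)g_{ab}\Box-\xi\nabla_a\nabla_b+\xi R_{ab}\big\}[W].\tag{3.1}$$

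On a static background the diagonal mixed components agree with their Lorentzian counterparts.

In the Neumann vacuum of pure AdS these quantities are a constant $\langle\hat\varphi^2\rangle_{\rm N}$ and a multiple $T_{\rm N}g_{ab}$ of the metric, in the same renormalization scheme. The Dirichlet constants are $\langle\hat\varphi^2\rangle_{\rm D}$ and $T_{\rm D}$.

### 3.2 The half-space model

Our comparison geometry is the half-space $Y=(s,x)$, $s>0$, $x\in\mathbb R^d$, with metric $s^{-2}dY^2$. For a constant $\mu\in[0,\infty]$, its energy is

$$E_\mu(u,v)=\int s^{1-2\nu}\nabla u\cdot\nabla v\,dY+\mu\int_{s=0}uv\,dx,\tag{3.2}$$

and its domain is the completion of the compactly supported functions in this norm.

The Neumann Green's function is [23]

$$G_0=c\Big(\frac{ss'}{\Sigma}\Big)^{\Delta}{}_2F_1\Big(\frac\Delta2,\frac{\Delta+1}2;1-\nu;\frac{4s^2s'^2}{\Sigma^2}\Big),\qquad c=\frac{\Gamma(\Delta)}{2\pi^{d/2}\,\Gamma(1-\nu)},\tag{3.3}$$

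where $\Sigma=s^2+s'^2+|x-x'|^2$. Its Fourier transform in $x-x'$ is $(ss')^{d/2}I_{-\nu}(|k|s_<)K_\nu(|k|s_>)$. Imposing the Robin condition gives the mixed propagator of [4],

$$G_\mu=G_0-\frac{2\sin\pi\nu}{\pi}(ss')^{d/2}\int\frac{d^dk}{(2\pi)^d}\,\frac{\mu\,e^{ik\cdot(x-x')}}{\mu+b|k|^{2\nu}}\,K_\nu(|k|s)K_\nu(|k|s'),\tag{3.4}$$

with $b=2^{1-2\nu}\Gamma(1-\nu)/\Gamma(\nu)$. The last term is smooth, with locally bounded derivatives uniformly in $\mu$. We also have

$$0\le G_\mu\le G_0 .\tag{3.5}$$

To see this, take a non-negative source. Test the weak equations against the negative part of the Robin solution, and against the negative part of the Neumann solution minus the Robin solution.

At $s=1$ the VP of the model is $\langle\hat\varphi^2\rangle_{\rm N}-\Phi(\mu)$, where

$$\Phi(\mu)=\frac{2\sin\pi\nu}{\pi}\,\frac{|S^{d-1}|}{(2\pi)^d}\int_0^\infty\frac{\mu}{\mu+bk^{2\nu}}\,K_\nu(k)^2\,k^{d-1}\,dk .\tag{3.6}$$

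The function $\Phi$ increases from $\Phi(0)=0$ to $\Phi(\infty)=\langle\hat\varphi^2\rangle_{\rm N}-\langle\hat\varphi^2\rangle_{\rm D}$.

## 4. Expectation values near the boundary

### 4.1 The boundary limit and its leading correction

Fix a boundary point $y$. Expectation values are evaluated at $(z,y)$ as $z\to0$. Tensor components refer to an orthonormal frame whose first vector points in the $z$ direction. Define

$$p=\min(2\nu,2\Delta),\qquad \xi_*=\frac{\Delta}{2(2\Delta+1)},\qquad a=\frac{\pi^{d/2}c^2\,\Gamma(\frac d2-2\nu)}{\Gamma(d-2\nu)},\tag{4.1}$$

the last only for $\nu<d/4$. For $k>0$, let

$$\eta_k(z)=\begin{cases}z^k,&k<2\Delta,\\ z^{2\Delta}\log(1/z),&k=2\Delta,\\ z^{2\Delta},&k>2\Delta.\end{cases}$$

**Result 1.** *For any background of section 2.1 and any stable, finite Robin function $\lambda$,*

$$\langle\hat\varphi^2\rangle=\langle\hat\varphi^2\rangle_{\rm N}+\Psi+\text{error},\tag{4.2}$$

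$$\langle\hat T^a{}_b\rangle=T_{\rm N}\,\delta^a_b-(p+1)(\xi-\xi_*)\,\Psi\,\mathrm{diag}(d,d-p,\dots,d-p)+\text{error},\tag{4.3}$$

*with $\Psi$ and the errors as follows.*

| Range | $\Psi$ | Error |
|---|---|---|
| $\nu<d/4$ | $-a\,\lambda(y)\,z^{2\nu}$ | $O(\eta_{\min(2,4\nu)}(z))$ |
| $\nu=d/4$ | $-c^2\lvert S^{d-1}\rvert\,\lambda(y)\,z^{d/2}\log(1/z)$ | $O(z^{d/2})$ |
| $\nu>d/4$ | $A(y)\,z^{2\Delta}$ | $o(z^{2\Delta})$ |

*Here $A(y)$ is the finite coefficient defined in (4.15).*

In each row the error is of lower order than $\Psi$ whenever the coefficient of $\Psi$ is nonzero. For $d\ge4$ only the first row occurs.

**Result 2.** *Let $\lambda_0\ge0$ be a stable constant. Then, uniformly over all constants $\lambda\in[\lambda_0,\infty]$,*

$$\langle\hat\varphi^2\rangle=\langle\hat\varphi^2\rangle_{\rm N}-\Phi(\lambda z^{2\nu})+O(\eta_2(z)).\tag{4.4}$$

*With the same uniform error, the RSET equals that of the half-space model at $s=1$ with $\mu=\lambda z^{2\nu}$. In particular, the Dirichlet limits are $\langle\hat\varphi^2\rangle_{\rm D}$ and $T_{\rm D}\delta^a_b$.*

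We derive the two results together. We first compare $G$ with $G_\mu$ after smearing with sources, which needs only energy estimates. Elliptic regularity then converts this into a statement about $W$ and its derivatives.

### 4.2 Comparison with the half-space model

Choose normal coordinates for $h$ centred at $y$. Together with $z$, they give coordinates $Z$ on a half-ball $|Z|<8\delta$, in which $\bar g_{ij}=\delta_{ij}+O(|Z|^2)$. Put $Z=\epsilon Y$, so that the point $(\epsilon,y)$ becomes $Y_0=(1,0)$, and now write $\varphi=s^\Delta u$. The part of (2.5) lying in the chart becomes

$$\int s^{1-2\nu}\big(\Theta^{ij}\partial_iu\,\partial_jv+\epsilon^2Q\,uv\big)\,dY+\epsilon^{2\nu}\int_{s=0}\lambda J\,uv\,dx,\tag{4.5}$$

where $Q$ is bounded, and $\Theta^{ij}-\delta^{ij}$ and $J-1$ are $O(\epsilon^2|Y|^2)$.

We take $\mu=0$ for Result 1, and $\mu=\lambda\epsilon^{2\nu}$ for Result 2. Constants $C$ are independent of $\epsilon$, and in the second case also of $\lambda$. When $\mu=\infty$ all traces vanish and boundary integrals are omitted.

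**Norms on shells.** For $r\in2^{\mathbb Z}$, let $D_r$ be the half-shell $r\le|Y|<2r$, and define

$$N_r(v)^2=\int_{D_r}s^{1-2\nu}\big(|\nabla v|^2+r^{-2}v^2\big)\,dY+(\mu+r^{-2\nu})\int_{D_r\cap\{s=0\}}v^2\,dx .$$

The measure $s^{1-2\nu}dY$ is homogeneous of degree $2\Delta+2$. Hardy's inequality along rays therefore gives

$$\int s^{1-2\nu}|Y|^{-2}v^2\,dY\le\Delta^{-2}\int s^{1-2\nu}|\nabla v|^2\,dY .$$

Combining this with the trace inequality, rescaled to each shell, yields

$$\sum_rN_r(v)^2\le C\,E_\mu(v,v).\tag{4.6}$$

Let $\sum'$ denote a sum restricted to $\epsilon r\le2\delta$. For a function $v$ on $M$, apply (4.6) to $v$ multiplied by a cut-off equal to one on $|Z|\le4\delta$. Stability then gives

$${\sum}'N_r(v)^2\le C\,E(v,v).\tag{4.7}$$

This is uniform in the setting of Result 2. There, stability of $\lambda_0$ and the trace inequality imply $E(v,v)\ge C^{-1}(\|v\|^2+\lambda\int_{\partial M}v^2)$.

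**Model solutions.** Let $B$ be the ball $|Y-Y_0|<1/2$. For $f\in L^2(B)$ of norm at most one, set

$$\ell_f(v)=\int_Bf\,s^\Delta v\,dY,\qquad u_f(Y)=s^{-\Delta}\int_BG_\mu(Y,Y')f(Y')\,dY',$$

so that $E_\mu(u_f,v)=\ell_f(v)$. We claim that

$$N_r(u_f)\le C(1+r)^{-\Delta}.\tag{4.8}$$

By (4.6), $\ell_f$ is a bounded functional, so $E_\mu(u_f,u_f)\le C$. This proves (4.8) for $r\le4$.

For $|Y|\ge2$, equations (3.3) and (3.5) give $|u_f|\le C|Y|^{-2\Delta}$. When $r\ge4$, this bounds those terms in $N_r(u_f)^2$ that contain neither a gradient nor $\mu$. For the remaining terms, take a cut-off $\zeta$ equal to one on $D_r$ and supported in $r/2<|Y|<4r$. The equation $E_\mu(u_f,\zeta^2u_f)=0$ implies

$$\int s^{1-2\nu}\zeta^2|\nabla u_f|^2+\mu\int_{s=0}\zeta^2u_f^2\le4\int s^{1-2\nu}|\nabla\zeta|^2u_f^2\le Cr^{-2\Delta},$$

which completes the proof of (4.8).

**The error in the model solution.** Let $\chi$ be a fixed smooth function of $Z$, equal to one for $|Z|\le\delta$ and zero for $|Z|\ge2\delta$. Define

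$$\mathcal F[u](v)=E(\chi u,v)-E_\mu(u,\chi v)=\mathcal F_\lambda[u](v)+\mathcal F_g[u](v).$$

Here $\mathcal F_\lambda[u](v)=\epsilon^{2\nu}\int_{s=0}\lambda J\chi uv\,dx$ for Result 1, and $\mathcal F_\lambda=0$ for Result 2. In both cases

$$\begin{aligned}\mathcal F_g[u](v)={}&\int s^{1-2\nu}\big\{(\Theta^{ij}-\delta^{ij})\,\partial_i(\chi u)\,\partial_jv+\epsilon^2Q\chi uv+\nabla\chi\cdot(u\nabla v-v\nabla u)\big\}\,dY\\&+\mu\int_{s=0}(J-1)\chi uv\,dx .\end{aligned}$$

The gradient $\nabla\chi$ is $O(\epsilon)$, and is supported where $\epsilon r$ is comparable to one. The Cauchy–Schwarz inequality on each shell therefore gives

$$|\mathcal F_g[u](v)|\le C{\sum}'(\epsilon r)^2N_r(u)N_r(v),\qquad|\mathcal F_\lambda[u](v)|\le C{\sum}'(\epsilon r)^{2\nu}N_r(u)N_r(v).\tag{4.9}$$

Let $\tilde u_f$ be the exact solution on $M$, defined by $E(\tilde u_f,v)=\ell_f(v)$. For small $\epsilon$ we have $\chi=1$ on $B$, and so

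$$E(\chi u_f-\tilde u_f,v)=\mathcal F[u_f](v).$$

Take a second source $f'$ and choose $v=\chi u_{f'}-\tilde u_{f'}$. Using the symmetry of $E$, we obtain the exact identity

$$\iint f'\,(G-G_\mu)\,f\,dY\,dY'=\mathcal Q[u_f,u_{f'}],\tag{4.10}$$

where

$$\mathcal Q[u,u']=-\mathcal F[u](\chi u')+\big\langle\mathcal F[u],\mathcal F[u']\big\rangle_{E'} .$$

The bracket is the inner product dual to $E$. All dependence on the interior of $M$, and hence on the state, is contained in this last term.

Summing a geometric series shows that $\sum'(\epsilon r)^k(1+r)^{-2\Delta}\le C\eta_k(\epsilon)$. Hence (4.7)–(4.9) imply

$$|\mathcal F_g[u_f](\chi u_{f'})|\le C\eta_2,\qquad\|\mathcal F_g[u_f]\|_{E'}^2\le C\eta_4,\qquad\|\mathcal F_\lambda[u_f]\|_{E'}^2\le C\eta_{4\nu}.\tag{4.11}$$

Note that $\eta_k=O(\eta_{k'})$ whenever $k\ge k'$.

**From smeared to pointwise estimates.** The following statement is proved in the appendix.

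*Let $S$ be a smooth symmetric bisolution of the half-space field equation on $B\times B$, with derivatives bounded independently of $\epsilon$. Suppose that $G-G_\mu-S$ has norm $O(\eta)$ as an operator on $L^2(B)$, where $\eta\ge\epsilon^2$. Then, at $Y_0$,*

$$\langle\hat\varphi^2\rangle=\langle\hat\varphi^2\rangle_\mu+[S]+O(\eta),\qquad\langle\hat T_{ab}\rangle=\langle\hat T_{ab}\rangle_\mu+\mathcal T_{ab}(S)+O(\eta),\tag{4.12}$$

*where the subscript $\mu$ refers to the half-space model.*

For Result 2 we have $\mathcal F_\lambda=0$. Equations (4.10) and (4.11) then show that $G-G_\mu=O(\eta_2)$. Applying (4.12) with $S=0$ proves Result 2.

### 4.3 Vacuum polarization in the three ranges of $\nu$

For Result 1 we have $\mu=0$. By (3.3), the boundary value of $u_f$ is

$$k_f(x)=\int_BK(Y';x)f(Y')\,dY',\qquad K(Y';x)=c\Big(\frac{s'}{s'^2+|x'-x|^2}\Big)^{\Delta}.$$

Equations (4.10) and (4.11) give

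$$\iint f'(G-G_0)f=-\epsilon^{2\nu}\int\chi^2\lambda J\,k_fk_{f'}\,dx+O(\eta_{\min(2,4\nu)}).\tag{4.13}$$

In this integral,

$$|\chi^2\lambda J-\lambda(y)|\le C\min(\epsilon|x|,1),\qquad|k_fk_{f'}|\le C(1+|x|)^{-4\Delta}.$$

The second bound is integrable precisely when $4\Delta>d$, that is, when $\nu<d/4$.

**The range $\nu<d/4$.** Replacing $\chi^2\lambda J$ by $\lambda(y)$ in (4.13) causes an error $O(\eta_{2\nu+1})$. This is absorbed in the existing error, because $2\nu+1\ge\min(2,4\nu)$. We may therefore apply (4.12) with

$$S(Y,Y')=-\lambda(y)\,\epsilon^{2\nu}\int K(Y;x)K(Y';x)\,dx .$$

Since $\int(1+|x|^2)^{-2\Delta}dx=\pi^{d/2}\Gamma(2\Delta-\frac d2)/\Gamma(2\Delta)$, we find $[S]=-a\lambda(y)\epsilon^{2\nu}s^{2\nu}$. This proves the first case of (4.2).

For the other two ranges we need the far field of $u_f$. Put $m_f=\int_Bs^\Delta f\,dY$ and $\gamma(Y)=c|Y|^{-2\Delta}$. Expanding (3.3) gives

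$$|\nabla^j(u_f-m_f\gamma)|\le C|Y|^{-2\Delta-1-j},\qquad |Y|\ge2,\quad j=0,1.\tag{4.14}$$

**The case $\nu=d/4$.** Now $4\Delta=d$. By (4.14), the integral in (4.13) equals

$$\lambda(y)\,c^2|S^{d-1}|\,m_fm_{f'}\log(1/\epsilon)+O(1).$$

The error term in (4.13) is $O(\epsilon^{d/2})$, because here $\min(2,4\nu)=2>2\Delta$. Applying (4.12) with

$$S=-c^2|S^{d-1}|\,\lambda(y)\,\epsilon^{d/2}\log(1/\epsilon)\,(ss')^\Delta$$

proves the second case.

**The range $\nu>d/4$.** Here $2\Delta<2\nu<2$, and both terms in $\mathcal Q$ contribute at leading order. Direct integration, together with (4.8) and (4.14), gives for every $r$

$$N_r(\gamma)\le Cr^{-\Delta},\qquad N_r(u_f-m_f\gamma)\le Cr^{-\Delta}(1+r)^{-1}.$$

Suppose that $N_r(u)\le t_rr^{-\Delta}$ and $N_r(u')\le t_r'r^{-\Delta}$. Then (4.7) and (4.9) imply

$$|\mathcal F[u](\chi u')|\le C\epsilon^{2\Delta}{\sum}'(\epsilon r)^{2\nu-2\Delta}\,t_rt'_r,\qquad\|\mathcal F[u]\|_{E'}^2\le C\epsilon^{2\Delta}{\sum}'(\epsilon r)^{4\nu-2\Delta}\,t_r^2 .$$

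Both powers of $\epsilon r$ are positive. The sums are therefore bounded when $t_r=t_r'=1$, and tend to zero with $\epsilon$ when they contain a factor $(1+r)^{-1}$. It follows that the integrals defining $\mathcal Q[\gamma,\gamma]$ converge. It also follows that, uniformly in $f$ and $f'$,

$$\mathcal Q[u_f,u_{f'}]=m_fm_{f'}\,\mathcal Q[\gamma,\gamma]+o(\epsilon^{2\Delta}).$$

In the original coordinates, the field $s^\Delta\gamma(Y)$ equals $\epsilon^\Delta z^\Delta\gamma(Z)$. The forms $E$ and $E_0$, and the cut-off $\chi$, do not depend on $\epsilon$ in those coordinates. Consequently

$$A(y)=\epsilon^{-2\Delta}\mathcal Q[\gamma,\gamma]\tag{4.15}$$

is independent of $\epsilon$. Applying (4.12) with $S=A(y)\epsilon^{2\Delta}(ss')^\Delta$ proves the last case of (4.2).

### 4.4 Stress-energy tensor

In all three ranges, $S$ is invariant under Euclidean motions of $x$ and homogeneous of degree $p$, with $[S]=\Psi s^p$. Its contribution to the RSET therefore has the form

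$$\mathcal T^a{}_b(S)=\Psi s^p\,\mathrm{diag}(t_\perp,t_\parallel,\dots,t_\parallel).$$

Since $S$ is a smooth symmetric bisolution, this tensor is conserved and obeys the classical trace identity

$$\mathcal T^a{}_a(S)=\big\{(d\xi-\tfrac{d-1}4)\Box-m^2\big\}[S].$$

Using $\Box s^p=p(p-d)s^p$, these two properties give

$$t_\parallel=\Big(1-\frac pd\Big)t_\perp,\qquad(d+1-p)\,t_\perp=\Big(d\xi-\frac{d-1}4\Big)p(p-d)-m^2 .$$

We substitute $m^2=\Delta(\Delta-d)+\xi d(d+1)$. For either $p=2\nu$ or $p=2\Delta$, the second equation reduces to

$$t_\perp=-d\,(p+1)(\xi-\xi_*).$$

This proves (4.3), and completes the proof of Result 1.

When $\nu=1/2$, the number $\xi_*$ is the conformal coupling. Special couplings tied to $\Delta$ also arise in the study of the classical energy [2, 24].

On a static background, (4.3) gives

$$\langle\hat T^z{}_z\rangle-\langle\hat T^t{}_t\rangle=-p(p+1)(\xi-\xi_*)\Psi+\text{error}.\tag{4.16}$$

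Thus, for $\nu\le d/4$, the null energy condition fails near every boundary point at which $\lambda(\xi-\xi_*)<0$. In this range a minimally coupled field with $\lambda>0$ violates it at every temperature. Violations were studied numerically in three dimensions in [13].

For the field of [9] we have $a=1/4\pi^2$, and Result 1 reads

$$\langle\hat\varphi^2\rangle=\frac5{48\pi^2}-\frac{\lambda z}{4\pi^2}+O\big(z^2\log(1/z)\big).$$

The linear term agrees with the first iterate evaluated in [9]. It is now established with a remainder bound, and it also holds on the black holes of [14]. For the same field,

$$\Phi(\mu)=\frac{\mu}{4\pi^2}-\frac{\mu^2e^{2\mu}\,\mathrm E_1(2\mu)}{2\pi^2},$$

where $\mathrm E_1$ is the exponential integral. This tends to $1/8\pi^2$ as $\mu\to\infty$, reproducing the Dirichlet value $-1/48\pi^2$.

## 5. Radial profile on global AdS

We now specialize to (2.2), with a constant $\lambda\in(\lambda_{\rm crit},\infty]$.

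**Result 3.** *For every $d\ge2$ and $0<\nu<1$, the following hold on $0\le\rho<\pi/2$.*

*(a) The vacuum VP is strictly increasing in $\rho$ if $0<\lambda<\infty$, and strictly decreasing if $\lambda_{\rm crit}<\lambda<0$.*

*(b) At every nonzero temperature, the VP is strictly decreasing in $\rho$ if $\lambda_{\rm crit}<\lambda\le0$ or $\lambda=\infty$.*

*(c) If $\nu\le d/4$ and $0<\lambda<\infty$, the thermal VP is not a decreasing function of $\rho$ at any temperature. At sufficiently high temperature it attains its minimum at some $\rho\in(0,\pi/2)$, and this minimum lies below $\langle\hat\varphi^2\rangle_{\rm N}$.*

### 5.1 A reflection inequality

The Euclidean section for the vacuum is hyperbolic space, in which the axis $\rho=0$ is a geodesic. Take a totally geodesic hyperplane such that the axis and its two end points lie strictly on one side. Call that side $\mathcal H$, and denote reflection in the hyperplane by $X\mapsto X^*$. For the vacuum Green's function, define

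$$\mathcal D(X,X')=G(X,X')-G(X^*,X'^*).$$

Reflection is an isometry, so the delta-function sources cancel. Hence $\mathcal D$ is a real-analytic bisolution. On the diagonal it equals the difference between the VP at $X$ and at $X^*$.

For $\lambda=0$ or $\infty$, maximal symmetry gives $\mathcal D=0$. For every other stable $\lambda$, we shall show that

$$\lambda\,\mathcal D(X,X')<0,\qquad X,X'\in\mathcal H.\tag{5.1}$$

Choose half-space coordinates in which $\mathcal H=\{x_1>0\}$. If the axis ends at the boundary points $y_1$ and $y_2$, then

$$\cos\rho=\frac{s\,|y_1-y_2|}{|Y-y_1|\,|Y-y_2|}.$$

The ratio $\cos\rho/s$ is even in $s$, so the rule in section 2.1 for changing the defining function applies. With $\varphi=s^\Delta u$, it gives

$$E(u,u)=E_0(u,u)+\int_{s=0}Vu^2\,dx,\qquad V(x)=\lambda\Big(\frac{|y_1-y_2|}{|x-y_1|\,|x-y_2|}\Big)^{2\nu}.\tag{5.2}$$

Cutting off a smooth function within distance $r$ of a boundary point costs energy $O(r^{2\Delta})$, so the points $y_1,y_2,\infty$ do not affect the domain. By section 2.2, the forms $E$ and $E_0$ define equivalent norms. The domain of $E$ is therefore that of $E_0$, which is invariant under reflection and under taking absolute values.

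Suppose first that $\lambda<0$. Both end points lie in $x_1>0$, so $V<V^*$ there, where $V^*(x)=V(x^*)$. Take a smooth $f\ge0$ with compact support in $\mathcal H$, and let $u$ be the unique minimizer of

$$E(u,u)-2\int f\,s^\Delta(u+u^*)\,dY.\tag{5.3}$$

Write $u=u_{\rm e}+u_{\rm o}$, with $u_{\rm e}$ even and $u_{\rm o}$ odd under reflection. Then

$$\int_{s=0}Vu^2\,dx=\int_{s=0,\;x_1>0}\big\{(V+V^*)(u_{\rm e}^2+u_{\rm o}^2)+2(V-V^*)\,u_{\rm e}u_{\rm o}\big\}\,dx.\tag{5.4}$$

Replace $u$ by $|u_{\rm e}|+\mathrm{sgn}(x_1)|u_{\rm o}|$. This function is admissible, because $u_{\rm o}$ vanishes on the mirror. The replacement leaves $E_0$ unchanged, does not increase (5.4), and does not decrease the integral in (5.3). By uniqueness of the minimizer, $u_{\rm o}\ge0$ on $\mathcal H$.

The minimizer is the solution with source $f+f^*$, and $f\ge0$ is arbitrary. Hence, for distinct $X,X'\in\mathcal H$,

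$$G(X',X)+G(X',X^*)-G(X'^*,X)-G(X'^*,X^*)\ge0 .$$

Add the same inequality with $X$ and $X'$ interchanged. The mixed terms cancel because $G$ is symmetric, leaving $\mathcal D\ge0$ on $\mathcal H\times\mathcal H$.

If $\mathcal D$ vanished at one pair of points there, the strong maximum principle in each variable would make it vanish throughout $\mathcal H\times\mathcal H$. By analyticity it would then vanish everywhere. The forms (5.2) with potentials $V$ and $V^*$ would have the same inverse, and so would coincide. This contradicts $V<V^*$, and proves (5.1) for $\lambda<0$.

If $\lambda>0$, then $V<V^*$ on the opposite side $\mathcal H^*$, and the same argument gives $\mathcal D>0$ on $\mathcal H^*\times\mathcal H^*$. Since $\mathcal D(X^*,X'^*)=-\mathcal D(X,X')$, we again obtain (5.1).

### 5.2 Vacuum and thermal expectation values

Use the hyperboloid coordinates

$$(X^0,X^1,\mathbf X)=(\cosh\tau\sec\rho,\ \sinh\tau\sec\rho,\ \mathbf n\tan\rho).$$

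Fix the unit vector $\mathbf n$, two radii $0\le\rho_1<\rho_2$, and a time separation $\tau\ge0$. Set

$$\kappa=\sinh(\tau/2)\sec\rho_2,\qquad\sqrt{1+\kappa^2}\,\sinh\theta_i=\tan\rho_i,$$

and consider the four points

$$X_i^\pm=\big(\sqrt{1+\kappa^2}\cosh\theta_i,\ \pm\kappa,\ \mathbf n\tan\rho_i\big),\qquad i=1,2 .$$

The points $X_2^\pm$ lie at radius $\rho_2$ and are separated in time by $\tau$. The points $X_1^\pm$ lie at radius $\rho_1$ and are separated by $\tau'$, where $\sinh(\tau'/2)=\kappa\cos\rho_1$. In particular, $\tau'>\tau$ when $\tau>0$.

Reflection in the hyperplane $\mathbf X\cdot\mathbf n=X^0\tanh\frac12(\theta_1+\theta_2)$ exchanges $X_1^\pm$ with $X_2^\pm$. The axis, its end points and $X_1^\pm$ all lie strictly on the same side of this hyperplane, so (5.1) applies. Taking $\tau=0$ proves part (a).

For thermal states, let $G(\tau;\rho)$ be the vacuum Green's function at coincident spatial points. The spatial energy on the hemisphere is coercive and has discrete spectrum $\omega_j^2>0$. In terms of real normalized modes $\varphi_j$,

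$$G(\tau;\rho)=\sum_j\frac{e^{-\omega_j|\tau|}}{2\omega_j}\,\varphi_j^2 .\tag{5.5}$$

The lowest mode is positive, so (5.5) is strictly decreasing in $|\tau|$. The method of images gives

$$\langle\hat\varphi^2\rangle_\beta-\langle\hat\varphi^2\rangle_{\rm vac}=2\sum_{n\ge1}G(n\beta;\rho)=\sum_j\frac{\varphi_j^2}{\omega_j\,(e^{\beta\omega_j}-1)}.\tag{5.6}$$

For $\lambda\le0$ or $\lambda=\infty$ we have $\mathcal D\ge0$, and hence, for every $\tau>0$,

$$G(\tau;\rho_2)\le G(\tau';\rho_1)<G(\tau;\rho_1).$$

Each image term in (5.6) is therefore strictly decreasing in $\rho$. The vacuum term is non-increasing, so part (b) follows.

Under the hypotheses of part (c), Result 1 shows that the VP approaches $\langle\hat\varphi^2\rangle_{\rm N}$ from below at every temperature. It therefore cannot be decreasing. By (5.6), its value at the origin exceeds $\langle\hat\varphi^2\rangle_{\rm N}$ when $\beta$ is small enough. The minimum then lies strictly between the origin and the boundary, which proves part (c).

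Equation (5.6) also shows that the coefficient $A$ in Result 1 does depend on the state. For finite $\lambda$, the lowest mode behaves as a nonzero multiple of $z^\Delta$, since otherwise (2.4) would force both of its Frobenius coefficients to vanish. Every term in (5.6) increases with temperature, so $A$ is a strictly increasing function of temperature. The exponent $2\Delta$ is therefore exact, except possibly at one temperature.

## 6. Conclusions

We can now return to the questions in section 1.

Question 1 has an affirmative answer for every stable, finite Robin function, every $0<\nu<1$, and every dimension $d+1\ge3$. On any background of section 2.1, both the VP and the RSET tend to their values in the Neumann vacuum of pure AdS. This proves the limits reported in [9, 11, 12, 14], and extends them to general masses, dimensions and backgrounds.

The answer to question 2 changes at $\nu=d/4$. Below this value the leading correction is proportional to $\lambda z^{2\nu}$, and is independent of the temperature and of the interior geometry. At $\nu=d/4$ it acquires a logarithm. Above this value, which can happen only in three or four space-time dimensions, the state enters at the leading order $z^{d-2\nu}$. In each range the leading correction to the RSET is fixed by that to the VP, and vanishes when $\xi=\xi_*$.

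Question 3 is answered by (4.4). For large $\lambda$, the expectation values cross from their Dirichlet to their Neumann values in a layer $z\sim\lambda^{-1/(2\nu)}$, with a profile that is the same on every background. The layer shrinks onto the boundary as $\lambda\to\infty$, which is why this limit does not commute with $z\to0$.

For question 4, the vacuum monotonicity observed in [9, 12] holds in every dimension. For $\nu\le d/4$ we have also found exactly when the thermal VP decreases with radius. In the notation of [9], this happens if and only if $\alpha=0$ or $\pi/2\le\alpha<\alpha_{\rm crit}$.

We have not treated the endpoint $\nu=0$, where the boundary condition involves a logarithm, nor rotating or time-dependent states. We have also not decided whether the thermal VP is increasing for $\lambda>0$ at low temperature. Finally, the correction in (4.3) decays more slowly than $z^d$, so its energy diverges unless its coefficient vanishes. Its backreaction on the asymptotic geometry remains to be studied.

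## Appendix. Derivation of (4.12)

Let $g_0=s^{-2}dY^2$. By (2.1), $g-g_0=O(\epsilon^2)$ on $B$, together with all its derivatives. Choose a smaller ball $B'$ about $Y_0$, contained in a convex normal neighbourhood for both metrics.

Truncate the Hadamard parametrices $H_g$ and $H_{g_0}$ at a fixed high order. This does not affect (3.1). The Hadamard coefficients of a smooth Riemannian metric are symmetric [25], so the truncated series is a parametrix in both variables. Let $\mathcal L_g=P_Y+P_{Y'}$, which is elliptic on $B'\times B'$. With $W_\mu=G_\mu-H_{g_0}$, we have

$$\mathcal L_gW=\mathcal R_g,\qquad\mathcal L_{g_0}W_\mu=\mathcal R_{g_0},\qquad\mathcal L_{g_0}S=0 .$$

The remainder $\mathcal R_g$ depends only on the local geometry. It is a smooth function, plus smooth multiples of high powers of the world function $\sigma_g$, possibly multiplied by $\log\sigma_g$.

The world function and the Hadamard coefficients are obtained from the geodesic and transport equations. They therefore change by $O(\epsilon^2)$, with all derivatives, when $g_0$ is replaced by $g$. Moreover, $\sigma_g=\sigma_{g_0}(1+O(\epsilon^2))$. Since the leading singularity $\sigma^{(1-d)/2}$ is integrable in $d+1$ dimensions, it follows that

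$$\|H_g-H_{g_0}\|_{L^1(B'\times B')}=O(\epsilon^2),\qquad\|\mathcal R_g-\mathcal R_{g_0}\|_{C^1}=O(\epsilon^2).$$

Now set

$$U=W-W_\mu-S=(G-G_\mu-S)-(H_g-H_{g_0}).$$

An operator of norm $O(\eta)$ on $L^2(B)$ has a kernel of size $O(\eta)$ in a fixed negative Sobolev space $H^{-N}(B'\times B')$. Hence $\|U\|_{H^{-N}}=O(\eta)$. In addition,

$$\mathcal L_gU=\mathcal R_g-\mathcal R_{g_0}-(\mathcal L_g-\mathcal L_{g_0})(W_\mu+S)=O(\epsilon^2)\quad\text{in }C^1,$$

because (3.4) bounds $W_\mu$ in $C^3$ uniformly in $\mu$.

The interior elliptic estimate now gives $U=O(\eta)$ in $C^2$ near $(Y_0,Y_0)$. The coefficients in (3.1), and the local curvature terms, differ from their values for $g_0$ by $O(\epsilon^2)$. This proves (4.12).

## References

[1] S. J. Avis, C. J. Isham and D. Storey, Phys. Rev. D **18** (1978) 3565.

[2] P. Breitenlohner and D. Z. Freedman, Ann. Phys. **144** (1982) 249.

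[3] A. Ishibashi and R. M. Wald, Class. Quantum Grav. **21** (2004) 2981.

[4] S. S. Gubser and I. Mitra, arXiv:hep-th/0210093.

[5] B. Allen, A. Folacci and G. W. Gibbons, Phys. Lett. B **189** (1987) 304.

[6] C. Kent and E. Winstanley, Phys. Rev. D **91** (2015) 044044.

[7] C. Dappiaggi, H. Ferreira and A. Marta, arXiv:1805.03135.

[8] V. S. Barroso and J. P. M. Pitelli, Gen. Rel. Grav. **52** (2020) 29.

[9] T. Morley, P. Taylor and E. Winstanley, arXiv:2004.02704.

[10] D. Deutsch and P. Candelas, Phys. Rev. D **20** (1979) 3063.

[11] T. Morley, S. Namasivayam and E. Winstanley, arXiv:2308.05623.

[12] S. Namasivayam and E. Winstanley, arXiv:2209.01133.

[13] S. Namasivayam and E. Winstanley, arXiv:2501.02320.

[14] T. Morley, P. Taylor and E. Winstanley, arXiv:2010.01562.

[15] D. A. Lowe and J. Yang, arXiv:2608.17064.

[16] C. M. Warnick, Commun. Math. Phys. **321** (2013) 85.

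[17] G. H. Holzegel and C. M. Warnick, arXiv:1209.3308.

[18] L. Caffarelli and L. Silvestre, Commun. Partial Differ. Equ. **32** (2007) 1245.

[19] R. Mazzeo and R. B. Melrose, J. Funct. Anal. **75** (1987) 260.

[20] F. Brock and A. Yu. Solynin, Trans. Amer. Math. Soc. **352** (2000) 1759.

[21] A. Messager and S. Miracle-Solé, J. Stat. Phys. **17** (1977) 245.

[22] Y. Décanini and A. Folacci, Phys. Rev. D **78** (2008) 044025.

[23] C. P. Burgess and C. A. Lütken, Phys. Lett. B **153** (1985) 137.

[24] P. Minces and V. O. Rivelles, arXiv:hep-th/0110189.

[25] V. Moretti, Commun. Math. Phys. **208** (1999) 283.
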